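# Principaloid bundles through the groupoid of their orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Strobl and Suszek on principaloid bundles, which describes their Atiyah–Ehresmann groupoid, automorphisms, trident and gauge transformations. We adjoin one copy of the structure groupoid to the bundle and consider all equivariant maps between orbits. These form a single Lie groupoid, whose blocks include the structure groupoid, the bundle and the Atiyah–Ehresmann groupoid. Both actions on the bundle are then composition of maps, and both principality statements are division. We also reprove the two alternative characterisations of principaloid bundles. The second needs an additional hypothesis for étale groupoids, which we determine exactly.

**Contents.** 1. Introduction. 2. Principaloid bundles. 3. Connections. 4. The Atiyah sequence, automorphisms, and the trident. Appendix A. Conventions and standard facts.

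## 1. Introduction

An ordinary principal bundle can be studied through the equivariant maps between its fibres. They form Ehresmann's gauge groupoid, whose bisections are the automorphisms of the bundle [Eh, Ma]. Strobl and Suszek [SS] extended this picture to bundles whose fibre is a Lie groupoid. The purpose of this paper is to simplify the proof of their results.

Fix a Lie groupoid $\mathscr G\rightrightarrows M$ with source $s$, target $t$, units $1_m$ and Lie algebroid $E$. Its group of bisections $\mathbb B$ acts on $\mathscr G$ by left-multiplication $L$, right-multiplication $R$ and conjugation $C$. For instance, $L_\beta(g)=\beta(t(g))\,g$. The remaining conventions are in Appendix A.

**Definition** [SS]. A *principaloid bundle* is a fibre bundle $\pi_{\mathscr P}:\mathscr P\to\Sigma$ with fibre $\mathscr G$, equipped with a maximal atlas whose transition maps take values in $L(\mathbb B)$.

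Left and right translations commute, so $\mathscr P$ is a right $\mathscr G$-module. In a chart, its moment map and action are $\mu(\sigma,g)=s(g)$ and $(\sigma,g)h=(\sigma,gh)$. Let $\mathscr F$ be the set of orbits and $\mathscr D:\mathscr P\to\mathscr F$ the orbit map.

**Theorem A.** *The set $\mathscr F$ is canonically a fibre bundle $\pi_{\mathscr F}:\mathscr F\to\Sigma$ with fibre $M$, and $\pi_{\mathscr P}=\pi_{\mathscr F}\circ\mathscr D$. The map $\mathscr D$ is modelled on $t$ and is a principal $\mathscr G$-bundle.*

The right actions can also serve to define principaloid bundles. Call $\mathscr G$ *bisection-complete* if every arrow lies on a bisection, and put $\mathbb B_m=\{\beta\in\mathbb B:\beta(m)=1_m\}$.

**Theorem B.**

1. *Principaloid bundles are the same as fibre bundles of right $\mathscr G$-modules with typical fibre $\mathscr G$.*
2. *Let $\mathscr G$ be bisection-complete. Principaloid bundles are the same as fibre bundles of right $\mathbb B$-spaces with typical fibre $\mathscr G$ if and only if the groups $\mathbb B_m$, $m\in M$, are pairwise distinct. This condition holds whenever $\dim\mathscr G>\dim M$.*

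Here "the same" means that the two notions admit the same atlases. The condition on the $\mathbb B_m$ is absent from [SS], where the proof tacitly assumes $\dim\mathscr G>\dim M$. Without it the statement is false, see Example 2.5.

We come to the main theorem, which holds for every Lie groupoid. An *automorphism* of $\mathscr P$ is an equivariant diffeomorphism covering some $f\in\mathrm{Diff}(\Sigma)$. It is a *gauge transformation* if $f=\mathrm{id}$.

**Theorem C.** *Let $\mathscr P\to\Sigma$ be a principaloid bundle.*

1. *There is a canonical Lie groupoid $\mathrm{At}(\mathscr P)\rightrightarrows\mathscr F$ with a morphism $\pi$ to $\mathrm{Pair}(\Sigma)$ which makes it a fibre-bundle object in Lie groupoids, with fibre $\mathscr G\rightrightarrows M$. It fits into an exact sequence of Lie groupoids*
$$\mathrm{Ad}(\mathscr P)\hookrightarrow\mathrm{At}(\mathscr P)\twoheadrightarrow\mathrm{Pair}(\Sigma).$$
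2. *The group of $\pi$-projectable bisections of $\mathrm{At}(\mathscr P)$ is canonically isomorphic to $\mathrm{Aut}(\mathscr P)$. The bisections projecting to the unit bisection correspond to the gauge transformations.*
3. *(The trident.) The map $\mu:\mathscr P\to M$ is a left principal $\mathrm{At}(\mathscr P)$-bundle with moment map $\mathscr D$, and $\mathscr P$ is a principal $(\mathrm{At}(\mathscr P),\mathscr G)$-bibundle. The right action preserves the fibres over $\Sigma$. The left action covers that of $\mathrm{Pair}(\Sigma)$ on $\Sigma$ and is modelled on left translation in $\mathscr G$.*
4. *In a chart over $O_i\subset\Sigma$, a gauge transformation $\Phi$ reads $(\sigma,g)\mapsto(\sigma,L_{\gamma_i(\sigma)}g)$ for a smooth family of bisections $\gamma_i$. It acts on the local data $A_i$ of a connection by*
$$A_i^\Phi\big(\sigma,t(\gamma_i(\sigma)(m))\big)=T_{1_m}C_{\gamma_i(\sigma)}\circ A_i(\sigma,m)-(\mathrm{ev}_m\circ\gamma_i)^*\theta_R(\sigma).\tag{1}$$

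Two constructions of these objects are in the literature. In [SS], the spaces $\mathscr F$ and $\mathrm{At}(\mathscr P)$ are glued from a cocycle. The map $\mathscr D$, the division map, the five structure maps, the left action and the bisection of an automorphism are then defined in charts, and each is checked on overlaps.

The second construction is the gauge groupoid $(\mathscr P\times_M\mathscr P)/\mathscr G$ of a principal groupoid bundle, as in Bursztyn and Weinstein [BW, Ex. 3.1]. Suszek uses it for principaloid bundles in [Su]. This route needs Theorem A first, then a quotient theorem for the diagonal action, and then the descent of the operations to the quotient. Local triviality over $\mathrm{Pair}(\Sigma)$ is a further step.

Here we construct one groupoid $\mathscr K$, whose arrows are the equivariant maps between orbits of $\mathscr P\sqcup\mathscr G$. Its product is composition of maps, so there is no well-definedness or associativity to check. A single change of charts shows that it is smooth and locally trivial. Theorem A and parts 1–3 of Theorem C are then read off from its blocks, and part 4 follows by differentiating one curve. We assume no quotient theorem, no Morita theory and no result of [SS].

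The ingredients have a history. The groupoid $\mathscr K$ turns out to be the enveloping groupoid of Kock [Ko], or linking groupoid of Blohmann [Bl]. Those authors assemble it from a torsor or a bibundle already known to be principal. The simplification comes from reversing that order: we build $\mathscr K$ directly, following Ehresmann's idea, and deduce principality from it. That the objects of $\mathrm{At}(\mathscr P)$ may be viewed as orbits is noted in [SS]. Lemma 2.1 is the Yoneda argument, also used for [SS, Prop. 2.8]. Our use of stabilisers makes precise an intuition offered in the proof of [SS, Prop. 2.14]. Section 4.2 follows the classical argument for structure groups [Ma].

## 2. Principaloid bundles

### 2.1. The three definitions compared

Write $\mathscr G^m=t^{-1}(m)$. Since $h=1_{t(h)}h$ and $t(hk)=t(h)$, these sets are the orbits of the right module $\mathscr G$.

**Lemma 2.1.**

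1. *For a right $\mathscr G$-module $X$, evaluation at $1_m$ is a bijection from the equivariant maps $\mathscr G^m\to X$ to $\mu^{-1}(m)$. In particular, each equivariant map between orbits of $\mathscr G$ is the left translation $l_g:\mathscr G^{s(g)}\to\mathscr G^{t(g)}$ by a unique $g\in\mathscr G$.*
2. *The equivariant diffeomorphisms of $\mathscr G$ form the group $L(\mathbb B)$.*

*Proof.* An equivariant map $a$ satisfies $a(h)=a(1_m)h$. Conversely, $h\mapsto xh$ is equivariant for every $x\in\mu^{-1}(m)$. This proves part 1.

An equivariant diffeomorphism is therefore $\Psi(g)=\beta(t(g))g$, where $\beta(m)=\Psi(1_m)$ is a smooth section of $s$. The map it induces on the set of orbits $M$ is $t\circ\beta$. This map has a smooth inverse, induced in the same way by $\Psi^{-1}$, so $\beta\in\mathbb B$. Conversely, each $L_\beta$ is equivariant by associativity. ∎

**Proposition 2.2.**

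1. *If $\mathscr G$ is bisection-complete and the $\mathbb B_m$ are pairwise distinct, then the diffeomorphisms commuting with $R(\mathbb B)$ form the group $L(\mathbb B)$.*
2. *If $\dim\mathscr G>\dim M$, then the $\mathbb B_m$ are pairwise distinct.*

*Proof.* Recall that $R_\beta(g)=gh$, where $h$ is the arrow of $\beta(M)$ with target $s(g)$. Hence $L(\mathbb B)$ commutes with $R(\mathbb B)$, and the stabiliser of $g$ is $\mathbb B_{s(g)}$. A diffeomorphism $\Psi$ commuting with $R(\mathbb B)$ preserves stabilisers, so $s\circ\Psi=s$. Given composable $g,h$, choose $\beta$ through $h$. Then
$$\Psi(gh)=\Psi(R_\beta g)=R_\beta\Psi(g)=\Psi(g)h,$$
and part 1 follows from Lemma 2.1.

For part 2, let $m\ne n$. Choose a compactly supported vector field on $\mathscr G$ which is tangent to the $s$-fibres, non-zero at $1_m$ and zero at $1_n$. Its flow $\varphi_\varepsilon$ gives sections $\beta_\varepsilon(x)=\varphi_\varepsilon(1_x)$ of $s$. The maps $t\circ\beta_\varepsilon$ equal the identity for $\varepsilon=0$, and outside a fixed compact set for all $\varepsilon$. By fact (F3) of Appendix A, they are diffeomorphisms for small $\varepsilon$. Thus $\beta_\varepsilon\in\mathbb B_n\setminus\mathbb B_m$ for small $\varepsilon\neq0$. ∎

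*Proof of Theorem B.* The charts of an atlas transport an action on the typical fibre to the total space. The transported actions agree exactly when the transition maps are equivariant. A bundle of $\mathscr G$-modules, or of $\mathbb B$-spaces, thus amounts to a maximal atlas with $\mathscr G$-equivariant, or $\mathbb B$-equivariant, transition maps.

By Lemma 2.1 and Proposition 2.2, under the stated hypotheses either condition says that the transition maps have the form $L_{\beta_{ij}(\sigma)}$. Evaluation at $1_m$ shows that the families $\beta_{ij}$ are smooth. The necessity of the condition in part 2 is Proposition 2.6 below. ∎

### 2.2. The groupoid of orbits

Add an isolated point $*$ to the base, with fibre $\mathscr G$:
$$\mathscr P^+=\mathscr P\sqcup\mathscr G\longrightarrow\Sigma^+=\Sigma\sqcup\{*\}.$$
A chart of $\mathscr P$ over $O_i$ is a family of equivariant diffeomorphisms $u_i(\sigma):\mathscr G\to\mathscr P_\sigma$, $\sigma\in O_i$. On overlaps, $u_k(\sigma)=u_i(\sigma)\circ L_{\beta_{ik}(\sigma)}$. We include the chart $O_*=\{*\}$, $u_*(*)=\mathrm{id}_{\mathscr G}$.

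**Definition 2.3.** The **groupoid of orbits** $\mathscr K$ is the category whose objects are the $\mathscr G$-orbits in $\mathscr P^+$ and whose arrows are the equivariant maps between them. We denote domain and codomain by $\mathsf S$ and $\mathsf T$.

Each orbit lies over one point of $\Sigma^+$. Recording the points under $\mathsf T(a)$ and $\mathsf S(a)$ gives a functor $\pi:\mathscr K\to\mathrm{Pair}(\Sigma^+)$. For $\sigma\in O_i$ and $\sigma'\in O_j$, put
$$[\sigma,m]_i=u_i(\sigma)(\mathscr G^m),\qquad[\sigma,g,\sigma']_{ij}=u_i(\sigma)\circ l_g\circ u_j(\sigma')^{-1}.\tag{2}$$
Directly from this definition,
$$[\sigma,g,\sigma']_{ij}:[\sigma',s(g)]_j\to[\sigma,t(g)]_i,\qquad[\sigma,g,\sigma']_{ij}\circ[\sigma',h,\sigma'']_{jk}=[\sigma,gh,\sigma'']_{ik}.\tag{3}$$

**Proposition 2.4.** *The category $\mathscr K$ is canonically a Lie groupoid. Its objects form a fibre bundle over $\Sigma^+$ with fibre $M$, and its arrows form a fibre bundle over $\Sigma^+\times\Sigma^+$ with fibre $\mathscr G$. The maps (2) are local trivialisations.*

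*Proof.* By Lemma 2.1, the formulas (2) parametrise bijectively the objects over $\sigma$ and the arrows over $(\sigma,\sigma')$. In particular, all arrows are invertible.

The restriction of $L_\beta$ to $\mathscr G^m$ is $l_{\beta(m)}$. With $\beta=\beta_{ik}(\sigma)$ and $\beta'=\beta_{jl}(\sigma')$, substitution in (2) therefore gives
$$[\sigma,m]_k=[\sigma,t(\beta(m))]_i,\qquad[\sigma,g,\sigma']_{kl}=\big[\sigma,\ \beta(t(g))\,g\,\beta'(s(g))^{-1},\ \sigma'\big]_{ij}.\tag{4}$$
These changes of chart are smooth, so (F1) provides the two fibre bundles. As we use the maximal atlas of $\mathscr P$, no choice is involved.

By (3), the maps $\mathsf S$ and $\mathsf T$ are surjective submersions. Near any composable pair we may use the same chart $j$ at the middle point, so (3) also shows that composition is smooth. The units $[\sigma,1_m,\sigma]_{ii}$ and the inverses $[\sigma',g^{-1},\sigma]_{ji}$ are visibly smooth. ∎

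### 2.3. The principal bundle over the orbit space

The object manifold of $\mathscr K$ is $\mathscr F\sqcup M$, so the arrows split into four open blocks. We **define** $\mathrm{At}(\mathscr P)$ to be the block of arrows from $\mathscr F$ to $\mathscr F$. The block from $M$ to $M$ is $\mathscr G$, through $g\mapsto l_g$.

By Lemma 2.1, the block from $M$ to $\mathscr F$ is $\mathscr P$: a point $p$ is identified with the map $\mathscr G^{\mu(p)}\to\mathscr D(p)$, $h\mapsto ph$. This identification sends $u_i(\sigma)(g)$ to $[\sigma,g,*]_{i*}$, so it is a diffeomorphism. The four blocks are thus as follows.

| | from $\mathscr F$ | from $M$ |
|---|---|---|
| **to $\mathscr F$** | $\mathrm{At}(\mathscr P)$ | $\mathscr P$ |
| **to $M$** | $\mathscr P^{-1}$ | $\mathscr G$ |

For composable $a\in\mathrm{At}(\mathscr P)$, $p\in\mathscr P$ and $g\in\mathscr G$, we have
$$\mathsf S(p)=\mu(p),\qquad\mathsf T(p)=\mathscr D(p),\qquad p\circ g=pg,\qquad a\circ p=a(p).\tag{5}$$
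The last two identities follow by evaluating at the unit.

*Proof of Theorem A.* Proposition 2.4 makes $\mathscr F\to\Sigma$ a fibre bundle with fibre $M$. By (3) and (5), $\mathscr D$ reads $(\sigma,g)\mapsto(\sigma,t(g))$ in charts, so it is a surjective submersion over $\Sigma$. It is invariant by definition. Finally, the map
$$\mathscr P\times_M\mathscr G\to\mathscr P\times_{\mathscr F}\mathscr P,\qquad(p,g)\mapsto(p,p\circ g)$$
has the smooth inverse $(p,q)\mapsto(p,p^{-1}\circ q)$. ∎

### 2.4. Examples delimiting Theorem B

Theorems A and C do not depend on this subsection.

**Example 2.5.** Let $\mathscr G$ be the groupoid $\mathbb R\rightrightarrows\mathbb R$ consisting only of units. It is bisection-complete, and $\mathbb B$ is trivial. Hence every principaloid bundle is trivial, whereas every fibre bundle with fibre $\mathbb R$ is a bundle of $\mathbb B$-spaces. The Möbius band is thus a counterexample to the second half of Theorem B as stated in [SS].

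**Proposition 2.6.** *Let $\mathscr G$ be bisection-complete, with $\mathbb B_m=\mathbb B_n$ for some $m\neq n$. Then some diffeomorphism $\Psi\notin L(\mathbb B)$ commutes with $R(\mathbb B)$. Consequently, the charts $\mathrm{id}$ and $\mathrm{id}\times\Psi$ of $\Sigma\times\mathscr G$ form a $\mathbb B$-equivariant atlas which is not principaloid.*

*Proof.* Proposition 2.2 gives $\dim\mathscr G=\dim M$, so the set $1_M$ of units is open and closed in $\mathscr G$. Each set $\{x:\beta(x)=1_x\}$ is then open and closed, and $\mathbb B_x$ is constant on the components of $M$.

Hence there is a diffeomorphism $\phi\ne\mathrm{id}$ of $M$ with $\mathbb B_{\phi(x)}=\mathbb B_x$ for all $x$. If $\dim M>0$, take any non-trivial one supported in a ball. If $\dim M=0$, take the transposition of $m$ and $n$.

Every arrow with target $x$ has the form $R_\beta(1_x)$. Put
$$\Psi\big(R_\beta(1_x)\big)=R_\beta(1_{\phi(x)}).$$
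This is well defined because $1_x$ and $1_{\phi(x)}$ have the same stabiliser, and it commutes with $R(\mathbb B)$. It is smooth on each of the open sets $R_\beta(1_M)$, and $\phi^{-1}$ yields its inverse. It does not preserve $s$, so it is not in $L(\mathbb B)$. ∎

## 3. Connections

**Definition 3.1** [SS]. A **connection** on $\mathscr P$ is a smooth complement $H\subset\ker T\mu$ of $\ker T\pi_{\mathscr P}$ in $T\mathscr P$ which is preserved by the maps $p\mapsto pg$ between $\mu$-fibres. Its **connection 1-form** $\Theta$ is the projection onto $\ker T\pi_{\mathscr P}$ along $H$.

Work in the chart $O_i\times\mathscr G$. The horizontal lift of $v\in T_\sigma\Sigma$ at $(\sigma,1_m)$ has the form $(v,-A_i(\sigma,m)v)$. Its second component lies in $E_m$, because $H\subset\ker T\mu$. This defines the smooth **local connection data**
$$A_i(\sigma,m)\in T^*_\sigma O_i\otimes E_m .$$

By invariance, the horizontal lift at $(\sigma,g)$ is $(v,-Tr_g\,A_i(\sigma,t(g))v)$. Thus $\Theta(v,w)=w+Tr_g\,A_i(\sigma,t(g))v$, which is the normalisation of [SS, Thm. 3.15], and
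$$(v,w)\in H_{(\sigma,g)}\quad\Longrightarrow\quad A_i(\sigma,t(g))\,v=-\theta_R(w).\tag{6}$$

## 4. The Atiyah sequence, automorphisms, and the trident

The four subsections prove the four parts of Theorem C in turn.

### 4.1. The Atiyah–Ehresmann groupoid

The groupoid $\mathrm{At}(\mathscr P)\rightrightarrows\mathscr F$ is the restriction of $\mathscr K$ to an open set of objects, hence a Lie groupoid. By Proposition 2.4, the morphism $\pi:\mathrm{At}(\mathscr P)\to\mathrm{Pair}(\Sigma)$ is a fibre bundle with fibre $\mathscr G$. By (3), the chart
$$\mathrm{Pair}(O_i)\times\mathscr G\to\pi^{-1}(O_i\times O_i),\qquad((\sigma,\sigma'),g)\mapsto[\sigma,g,\sigma']_{ii}$$
is an isomorphism of Lie groupoids over $\mathrm{Pair}(O_i)$. So $\pi$ is a fibre-bundle object in Lie groupoids.

Let $\mathrm{Ad}(\mathscr P)$ be the preimage of the diagonal under $\pi$. It is a closed subgroupoid, given in these charts by $O_i\times\mathscr G\rightrightarrows O_i\times M$. It is therefore a Lie subgroupoid, and the sequence is exact. ∎

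**Remark 4.1.** The formulas (4) are the gluing rules of the models of $\mathscr F$ and $\mathrm{At}(\mathscr P)$ in [SS, Thm. 2.16 and proof of Prop. 4.5], and (3) gives the structure maps used there. We have thus constructed the same objects.

### 4.2. Automorphisms

An equivariant map is the union of its restrictions to orbits. The next proposition is the smooth form of this observation.

**Proposition 4.2.** *The bisections of $\mathrm{At}(\mathscr P)$ and the equivariant diffeomorphisms of $\mathscr P$ form isomorphic groups, through the mutually inverse assignments*
$$\Phi_b(p)=b(\mathscr D(p))\circ p,\qquad b_\Phi(x)=\Phi|_x\quad(x\in\mathscr F).$$

*Proof.* The map $\Phi_b$ is smooth. By (5), its restriction to an orbit $x$ is the equivariant map $b(x)$. The product of bisections is $(b'\cdot b)(x)=b'(\mathsf T(b(x)))\circ b(x)$, so $\Phi_{b'\cdot b}=\Phi_{b'}\circ\Phi_b$. The unit bisection gives the identity. Hence $\Phi_b$ is an equivariant diffeomorphism, with inverse $\Phi_{b^{-1}}$.

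Conversely, an equivariant diffeomorphism $\Phi$ permutes the orbits, so $b_\Phi$ is a section of $\mathsf S$. By (5),
$$b_\Phi(\mathscr D(p))=\Phi(p)\circ p^{-1}.$$
The right-hand side is smooth in $p$, so $b_\Phi$ is smooth by (F2). The map $\mathsf T\circ b_\Phi$ has the smooth inverse $\mathsf T\circ b_{\Phi^{-1}}$, so $b_\Phi$ is a bisection. The two assignments are inverse to each other because $\Phi_b|_x=b(x)$. ∎

A bisection $b$ is **$\pi$-projectable** if $\pi\circ b=(f,\mathrm{id})\circ\pi_{\mathscr F}$ for some $f\in\mathrm{Diff}(\Sigma)$. Since
$$\pi\big(b(\mathscr D(p))\big)=\big(\pi_{\mathscr P}(\Phi_b(p)),\ \pi_{\mathscr P}(p)\big),$$
this holds exactly when $\Phi_b$ covers $f$. Part 2 of Theorem C follows, the gauge transformations being the case $f=\mathrm{id}$. ∎

### 4.3. The trident

By (5), composition in $\mathscr K$ is a smooth left action of $\mathrm{At}(\mathscr P)$ on $\mathscr P$ with moment map $\mathscr D$. It preserves $\mu=\mathsf S$, and it commutes with the right action by associativity. The map $\mu$ is a surjective submersion, being $(\sigma,g)\mapsto s(g)$ in charts. The action is principal because
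$$\mathrm{At}(\mathscr P)\times_{\mathscr F}\mathscr P\to\mathscr P\times_M\mathscr P,\qquad(a,p)\mapsto(a\circ p,p)$$
has the smooth inverse $(q,p)\mapsto(q\circ p^{-1},p)$.

Together with Theorem A, this makes $\mathscr P$ a principal bibundle whose right action preserves the fibres over $\Sigma$. Finally, (3) gives
$$[\sigma,g,\sigma']_{ij}\circ[\sigma',h,*]_{j*}=[\sigma,gh,*]_{i*}.$$
So the left action covers that of $\mathrm{Pair}(\Sigma)$ and is modelled on left translation. ∎

### 4.4. The action on connections

Let $\Phi$ be an automorphism covering $f$. It permutes the fibres, preserves $\mu$ and commutes with the action. Hence it takes a connection $H$ to a connection $H^\Phi=T\Phi(H)$, with 1-form $T\Phi\circ\Theta\circ T\Phi^{-1}$. Denote the local data of $H^\Phi$ by $A^\Phi_j$.

By Lemma 2.1, over $O_i\cap f^{-1}(O_j)$ the map $\Phi$ reads
$$(\sigma,g)\mapsto(f(\sigma),L_{\gamma(\sigma)}g)$$
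from chart $i$ to chart $j$. The family $\gamma$ is smooth, by evaluation at the units.

**Proposition 4.3.** *With $k=\gamma(\sigma)(m)$, one has*
$$A_j^\Phi(f(\sigma),t(k))\circ T_\sigma f=T_{1_m}C_{\gamma(\sigma)}\circ A_i(\sigma,m)-(\mathrm{ev}_m\circ\gamma)^*\theta_R(\sigma).$$

*Proof.* Take a curve $\sigma_\varepsilon$ through $\sigma$ with velocity $v$, and a curve $g_\varepsilon$ in $s^{-1}(m)$ through $1_m$ with velocity $-A_i(\sigma,m)v$. The curve $(\sigma_\varepsilon,g_\varepsilon)$ is tangent to $H$ at $\varepsilon=0$. Its image under $\Phi$ is therefore tangent to $H^\Phi$ at $(f(\sigma),k)$, and (6) gives
$$A_j^\Phi(f(\sigma),t(k))\,T_\sigma f(v)=-\frac{d}{d\varepsilon}\Big|_0N(\varepsilon,\varepsilon),\qquad N(\varepsilon,\delta)=\big(L_{\gamma(\sigma_\varepsilon)}g_\delta\big)\,k^{-1}.$$
The product defining $N$ exists because $L_{\gamma(\sigma_\varepsilon)}g_\delta$ and $k$ both have source $m$. On the two axes,
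$$N(0,\delta)=C_{\gamma(\sigma)}(g_\delta),\qquad N(\varepsilon,0)=\gamma(\sigma_\varepsilon)(m)\,k^{-1}.$$
Their derivatives at $0$ are $-T_{1_m}C_{\gamma(\sigma)}\big(A_i(\sigma,m)v\big)$ and $\big((\mathrm{ev}_m\circ\gamma)^*\theta_R\big)(v)$. The derivative along the diagonal is their sum. ∎

Taking $f=\mathrm{id}$ and $j=i$ gives (1) and completes the proof of Theorem C.

**Remark 4.4.** Taking $\Phi=\mathrm{id}$ instead, so that $\gamma=\beta_{ji}$, gives the gluing law for local connection data [SS, Def. 3.12].

## Appendix A. Conventions and standard facts

**Manifolds.** Manifolds are Hausdorff and second countable. Each of $M$, $\mathscr G$ and $\Sigma$ is non-empty and of constant dimension. The auxiliary spaces of Section 2.2 may have components of different dimensions.

**Groupoids and bisections.** The product $gh=l_g(h)=r_h(g)$ is defined when $s(g)=t(h)$. In $\mathrm{Pair}(\Sigma)$, the arrow $(\sigma,\sigma')$ goes from $\sigma'$ to $\sigma$. A *bisection* is a smooth section $\beta$ of $s$ with $t\circ\beta\in\mathrm{Diff}(M)$. Bisections form a group under $(\beta'\cdot\beta)(m)=\beta'(t(\beta(m)))\,\beta(m)$, which acts by
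$$L_\beta(g)=\beta(t(g))\,g,\qquad R_\beta(g)=g\,\beta\big((t\circ\beta)^{-1}(s(g))\big),\qquad C_\beta(g)=\beta(t(g))\,g\,\beta(s(g))^{-1}.$$
We write $\mathrm{ev}_m(\beta)=\beta(m)$. A family $\beta(\sigma)$ is *smooth* if $(\sigma,m)\mapsto\beta(\sigma)(m)$ is smooth. Equivalently, the transition map $(\sigma,g)\mapsto L_{\beta(\sigma)}g$ is smooth. No manifold structure on $\mathbb B$ is used.

**The algebroid.** We put $E_m=\ker T_{1_m}s$. The Maurer–Cartan form is $\theta_R(w)=Tr_{g^{-1}}(w)\in E_{t(g)}$ for $w\in\ker T_gs$.

**Modules.** A *right $\mathscr G$-module* is a manifold $X$ with a smooth moment map $\mu:X\to M$ and a smooth unital associative action. The product $xg$ is defined when $\mu(x)=t(g)$, and $\mu(xg)=s(g)$. The module $\mathscr G$ has $\mu=s$. *Equivariant* maps preserve $\mu$ and commute with the action. A *fibre bundle of modules*, or of $\mathbb B$-spaces, is a fibre bundle with a fibrewise action and equivariant local trivialisations.

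**Principal bundles.** An invariant surjective submersion $X\to Y$ is a *principal $\mathscr G$-bundle* if $(x,g)\mapsto(x,xg)$ is a diffeomorphism $X\times_M\mathscr G\to X\times_YX$. The left versions are analogous. A *principal bibundle* carries commuting left and right actions, each principal over the moment map of the other.

**Standard facts.** We use three facts from differential topology.

- **(F1)** Let a set over a manifold have bijective local trivialisations over an open cover, with a fixed manifold as fibre and smooth changes of chart. Then it has a unique smooth fibre-bundle structure with these charts.
- **(F2)** If $q$ is a surjective submersion and $b\circ q$ is smooth, then $b$ is smooth.
- **(F3)** Diffeomorphisms form an open set in the strong $C^1$ topology [Hi, Ch. 2, §1]. In particular, let $f_\varepsilon:M\to M$ be a smooth family with $f_0=\mathrm{id}$ and $f_\varepsilon=\mathrm{id}$ outside a fixed compact set. Then $f_\varepsilon$ is a diffeomorphism for small $\varepsilon$.

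The last of these is needed only for Theorem B.
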